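\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sm}{\setminus}
\newcommand{\fto}{\stackrel{\mathrm{f}}{\to}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rot}{rot}
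\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sign}{sign}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1} (#2)}

\title[The $N$-clock model at every divergence rate]{The $N$-clock model: First-order vortex energy\\ at every divergence rate of $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ferromagnetic $N$-clock model on a square lattice of spacing $\e$, as $\e\to0$ and $N\to\infty$. Cicalese, Orlando, and Ruf proved that it has the first-order expansion of the $XY$ model if $N\e\to\infty$. We compute the first-order $\Gamma$-limit when $N\e$ has a positive finite limit, the scaling left open by their analysis. It contains a new renormalized energy, built on a piecewise affine density. On simply connected domains we then obtain the energy of a system of vortices, with vanishing error, for every rate of divergence of $N$. It follows that $N\e\to\infty$ is also necessary for the $XY$ expansion. At all slower rates the energy is a multiple of the length of a minimal connection, plus $2\pi\log N$ for each vortex, plus a bounded term.
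\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the planar $XY$ model, unit vectors on a square lattice tend to align with their neighbors, and the excitations behind the Berezinskii--Kosterlitz--Thouless transition are vortices \cite{Ber,KT}. In the $N$-clock model only $N$ directions are allowed, and the elementary excitations are domain walls. For large $N$ both kinds of defects matter. This is known at positive temperature from \cite{FS}, and at zero temperature from the variational analysis of Cicalese, Orlando, and Ruf \cite{COR1,COR2,COR3}. Here we determine the energy of vortices in the clock model, up to a vanishing error, without assuming any relation between $N$ and the lattice spacing.

We use the setting of \cite{COR2}. Let $\Omega\subset\RR^2$ be bounded, open, and Lipschitz, and let $\Omega_\e:=\Omega\cap\e\ZZ^2$. Given integers $N_\e\to\infty$, put $\theta_\e:=2\pi/N_\e$ and $\Sc_\e:=\{\exp(\iota k\theta_\e):k\in\ZZ\}$, where $\iota$ is the imaginary unit. The energy of $u\colon\Omega_\e\to\Sc_\e$ is
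\[
E_\e(u):=\frac12\sum_{\substack{x,y\in\Omega_\e\\|x-y|=\e}}\e^2|u(x)-u(y)|^2 .
\]
The vortices of $u$ are recorded by its discrete vorticity $\mu_u$, see Section~\ref{sec:prelim}. We measure vorticities with the norm
\begin{equation}\label{eq:norm}
\|\nu\|:=\sup\big\{\langle\nu,\zeta\rangle:\ \zeta\in\mathrm{Lip}(\RR^2),\ \zeta=0\text{ outside }\Omega,\ |\partial_1\zeta|\le1,\ |\partial_2\zeta|\le1\big\},
\end{equation}
which induces the flat convergence $\fto$. We call \emph{integer measure} a finite sum of Dirac masses in $\Omega$ with integer weights. We denote by $\Vc_M$ the set of measures $\mu=\sum_{h=1}^Md_h\delta_{x_h}$ with distinct points $x_h\in\Omega$ and $|d_h|=1$. Three quantities will appear throughout:
\[
\lambda_\e:=\frac{\theta_\e}{\e},\qquad \ell_\e:=\frac1{1+\lambda_\e},\qquad \kappa_\e:=\frac{2(1-\cos\theta_\e)}{\theta_\e^2}.
\]
Note that $\kappa_\e\le1$, $\kappa_\e\to1$, and $\e/\ell_\e=\e+\theta_\e\to0$.

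For the $XY$ model, Alicandro, De Luca, Garroni, and Ponsiglione \cite{ADGP}, refining \cite{AC}, proved that vortices $\mu\in\Vc_M$ have the rescaled energy
\begin{equation}\label{eq:XY}
2\pi M|\log\e|+\WW(\mu)+M\gamma+o(1)
\end{equation}
in the sense of $\Gamma$-convergence. Here $\WW$ is the renormalized energy of \cite{BBH} and $\gamma$ is a core energy. By \cite[Theorem~1.3]{COR2}, the same expansion holds for $\e^{-2}E_\e$ if $\theta_\e\ll\e$. If $\e\ll\theta_\e$, then $\e^{-2}E_\e$ is known up to an error $o(\lambda_\e)$, in terms of functionals on $BV(\Omega;\Sone)$. The range $\theta_\e\ll\e|\log\e|$ is treated in \cite{COR1}, and the remaining ones in \cite[Theorems~1.1 and~1.2]{COR2}, where the limit does not see vortices once $\e|\log\e|\ll\theta_\e$. To our knowledge, the regime $\theta_\e\sim\e$ has not been treated, and no expansion with bounded error is known for $\e\ll\theta_\e$.

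An example shows what to expect if $\theta_\e=\lambda\e$. Suppose that the phase of $u$ has mean slope $\xi\in\RR^2$. Its difference quotients in the direction $e_k$ belong to $\lambda\ZZ$ and have mean $\xi_k$. They are cheapest when they use only the two points of $\lambda\ZZ$ adjacent to $\xi_k$. This suggests the energy density
\[
F_\lambda(\xi):=f_\lambda(\xi_1)+f_\lambda(\xi_2),
\]
where $f_\lambda$ is the piecewise affine interpolation of $t^2$ with nodes $\lambda\ZZ$, and $f_0(t):=t^2$. For $\mu\in\Vc_M$ we set
\[
u_\mu(x):=\prod_{h=1}^M\Big(\frac{x-x_h}{|x-x_h|}\Big)^{d_h},\qquad \Ac(\mu):=\{v\,u_\mu:\ v\in H^1(\Omega;\Sone)\},
\]
with products in the complex sense. We write $j(u):=u^1\nabla u^2-u^2\nabla u^1$ for the gradient of the phase, and we define, for $u\in\Ac(\mu)$,
\[
\Wc_\lambda(u):=\lim_{\rho\to0}\Big(\int_{\Omega\sm\bigcup_hB_\rho(x_h)}F_\lambda(j(u))\dd x-2\pi M|\log\rho|\Big),\qquad \WW_\lambda(\mu):=\inf_{\Ac(\mu)}\Wc_\lambda .
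\]
The limit is finite, see \eqref{eq:Wformula}, and $\WW_0$ is the classical renormalized energy $\WW$. Our first result extends \cite[Theorem~1.3]{COR2} from $\lambda=0$ to every finite $\lambda$, and it also tracks the limit of the spin field.

\begin{theorem}[Regime $\theta_\e\lesssim\e$]\label{thm:critical}
Assume that $\theta_\e/\e\to\lambda\in[0,+\infty)$, and let $M\ge0$ be an integer.
\begin{itemize}
\item[i)] (Compactness) Let $u_\e\colon\Omega_\e\to\Sc_\e$ satisfy $\e^{-2}E_\e(u_\e)-2\pi M|\log\e|\le C$. Along a subsequence, $\mu_{u_\e}\fto\mu$ for an integer measure $\mu$ with $|\mu|(\Omega)\le M$. If $|\mu|(\Omega)=M$, then $\mu\in\Vc_M$ and, along a further subsequence, $u_\e\to u$ in $L^1(\Omega;\RR^2)$ with $u\in\Ac(\mu)$.
\item[ii)] ($\Gamma$-liminf inequality) If $u_\e\colon\Omega_\e\to\Sc_\e$, $\mu_{u_\e}\fto\mu\in\Vc_M$, and $u_\e\to u\in\Ac(\mu)$ in $L^1$, then
\[
\liminf_{\e\to0}\Big(\frac1{\e^2}E_\e(u_\e)-2\pi M|\log\e|\Big)\ge\Wc_\lambda(u)+M\gamma .
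\]
\item[iii)] ($\Gamma$-limsup inequality) For $\mu\in\Vc_M$ and $u\in\Ac(\mu)$ there are $u_\e\colon\Omega_\e\to\Sc_\e$ with $\mu_{u_\e}\fto\mu$, $u_\e\to u$ in $L^1$, and
\[
\limsup_{\e\to0}\Big(\frac1{\e^2}E_\e(u_\e)-2\pi M|\log\e|\Big)\le\Wc_\lambda(u)+M\gamma .
\]
\end{itemize}
In particular, with respect to the vorticity alone, the $\Gamma$-limit at $\mu\in\Vc_M$ is $\WW_\lambda(\mu)+M\gamma$.
\end{theorem}

Our main result is that this description, with $\lambda_\e$ in place of $\lambda$, keeps a vanishing error however slowly $N_\e$ diverges.

\begin{theorem}[Arbitrary rates]\label{thm:all}
Let $\Omega$ be simply connected, let $M\ge1$, and assume only that $\theta_\e\to0$.
\begin{itemize}
\item[i)] (Compactness) Let $u_\e\colon\Omega_\e\to\Sc_\e$ satisfy
\begin{equation}\label{eq:level}
\frac{E_\e(u_\e)}{\kappa_\e\e^2}\le2\pi\lambda_\e\|\mu_{u_\e}\|+2\pi M|\log(\e+\theta_\e)|+C .
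\end{equation}
Then there are integer measures $\mu_\e$ with $|\mu_\e|(\Omega)\le M$ and $\|\mu_{u_\e}-\mu_\e\|\ll\ell_\e$. Along a subsequence, $\mu_\e\fto\mu$ for an integer measure $\mu$ with $|\mu|(\Omega)\le M$. If $\mu\in\Vc_M$, then $\mu_\e\in\Vc_M$ for small $\e$.
\item[ii)] (Lower bound) Let $\mu_\e,\mu\in\Vc_M$ with $\mu_\e\fto\mu$. If $u_\e\colon\Omega_\e\to\Sc_\e$ and $\|\mu_{u_\e}-\mu_\e\|\ll\ell_\e$, then
\[
\liminf_{\e\to0}\Big(\frac{E_\e(u_\e)}{\kappa_\e\e^2}-2\pi M|\log\e|-\WW_{\lambda_\e}(\mu_\e)\Big)\ge M\gamma .
\]
\item[iii)] (Upper bound) Let $\mu_\e,\mu$ be as in ii), and let $r_\e\gg\e$. There are $u_\e\colon\Omega_\e\to\Sc_\e$ with $\|\mu_{u_\e}-\mu_\e\|\le r_\e$ for small $\e$ and
\[
\limsup_{\e\to0}\Big(\frac{E_\e(u_\e)}{\kappa_\e\e^2}-2\pi M|\log\e|-\WW_{\lambda_\e}(\mu_\e)\Big)\le M\gamma .
\]
\end{itemize}
\end{theorem}

The functionals $\WW_\lambda$ connect the Coulomb interaction of the $XY$ model to a linear confinement. Indeed, $\|\mu\|$ is the length, in the $1$-norm, of a minimal connection of the vortices in the sense of Brezis, Coron, and Lieb \cite{BCL}, and the following holds.

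\begin{theorem}[Dependence on $\lambda$]\label{thm:lambda}
Let $\Omega$ be simply connected, let $\mu\in\Vc_M$ with $M\ge1$, and let $\lambda>0$.
\begin{itemize}
\item[i)] If $u^0$ minimizes $\Wc_0$ in $\Ac(\mu)$, then
\[
0<\sum_{k=1}^2\int_\Omega\dist\big(j_k(u^0),\lambda\ZZ\big)^2\dd x\le\WW_\lambda(\mu)-\WW(\mu)\le\tfrac12\lambda^2|\Omega| .
\]
\item[ii)] There is $C$, independent of $\lambda$ and locally uniform in $\mu\in\Vc_M$, such that
\[
\big|\WW_\lambda(\mu)-2\pi\lambda\|\mu\|+2\pi M\log(1+\lambda)\big|\le C .
\]
\end{itemize}
\end{theorem}

By ii), the level \eqref{eq:level} is that of the optimal sequences in Theorem~\ref{thm:all}, up to a constant. Moreover, if $\lambda_\e\to\infty$, moving a vortex by $A\ell_\e$ along its connection lowers $\WW_{\lambda_\e}$ by at least $2\pi A-O(1)$. Hence the tolerance $o(\ell_\e)$ in Theorem~\ref{thm:all}-ii) cannot be weakened to $O(\ell_\e)$.

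\begin{corollary}\label{cor}
Let $\Omega$ be simply connected, let $\theta_\e\to0$, and let $\mu\in\Vc_M$ with $M\ge1$.
\begin{itemize}
\item[i)] There exist $u_\e\colon\Omega_\e\to\Sc_\e$ with $\mu_{u_\e}\fto\mu$ and $\e^{-2}E_\e(u_\e)$ of the form \eqref{eq:XY} if and only if $\theta_\e\ll\e$.
\item[ii)] If $\e\ll\theta_\e$ and $\e\ll r_\e\ll\e/\theta_\e$, then
\[
\min\Big\{\frac1{\e^2}E_\e(u):\ \|\mu_u-\mu\|\le r_\e\Big\}=\frac{4N_\e}{\e}\sin^2\Big(\frac{\pi}{N_\e}\Big)\|\mu\|+2\pi M\log N_\e+O(1).
\]
\item[iii)] With respect to the flat convergence of the vorticities to integer measures $\nu$, the functionals
\[
\frac1{|\log(\e+\theta_\e)|}\Big(\frac{E_\e(u)}{\kappa_\e\e^2}-2\pi\lambda_\e\|\mu_u\|\Big)
\]
$\Gamma$-converge to $2\pi|\nu|(\Omega)$.
\end{itemize}
\end{corollary}

The first term in ii) is the cost of $N_\e$ domain walls along the minimal connection. The second shows that vortices are detected at every rate, with $\log N_\e$ in the role of $|\log\e|$. Table~\ref{table} compares the results. Theorem~\ref{thm:all} concerns the vorticity only. It does not replace the description in \cite{COR1,COR2} of how the leading order depends on the $BV$ limit of the spins. We also do not compute the bounded term in Theorem~\ref{thm:lambda}-ii).

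\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Regime & Earlier results on $\e^{-2}E_\e$ & This paper\\
\hline\hline
$\theta_\e\ll\e$ & $\WW$, error $o(1)$ \cite{COR2} & the range is optimal\\
\hline
$\theta_\e/\e\to\lambda>0$ & not covered & $\WW_\lambda$, error $o(1)$\\
\hline
$\e\ll\theta_\e\lesssim\e|\log\e|$ & error $o(\lambda_\e)$ \cite{COR1,COR2} & $\WW_{\lambda_\e}$, error $o(1)$\\
\hline
$\e|\log\e|\ll\theta_\e\ll1$ & error $o(\lambda_\e)$, no vortex term \cite{COR2} & $\WW_{\lambda_\e}$, error $o(1)$\\
\hline
\end{tabular}
\medskip
\caption{The energy of vortices in the different regimes.}\label{table}
\end{table}

The proofs do not use Cartesian currents. For upper bounds we round the phase to $\theta_\e\ZZ$ as in \cite{COR2}, but we average over a common rounding threshold, which produces $f_\lambda$ exactly. This device is classical in discrete convex analysis \cite{Lov,Mur} and for integer-valued height functions \cite{She}. For lower bounds we test the vorticity with an almost optimal function for the convex dual of the problem defining $\WW_\lambda$. The main work is to construct almost optimal primal and dual competitors uniformly in $\lambda$ (Proposition~\ref{prop:pair}). Compactness uses the ball construction of Jerrard and Sandier \cite{Jer,San}, and the vortex cores are handled by \cite{ADGP}.

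\section{Notation and preliminaries}\label{sec:prelim}

We write $|\xi|_1:=|\xi_1|+|\xi_2|$, $\xi^\perp:=(-\xi_2,\xi_1)$, $\Omega^c:=\RR^2\sm\Omega$, and $\rot\psi:=(\partial_2\psi,-\partial_1\psi)$, so that $\langle\curl j,\psi\rangle=\int j\cdot\rot\psi$. We fix a radial mollifier $\eta\ge0$ supported in $B_1$ and put $\eta_r:=r^{-2}\eta(\cdot/r)$. A spin field is identified with the function that equals $u(x)$ on $x+[0,\e)^2$ for $x\in\Omega_\e$, and equals $1$ elsewhere. The notation $\alpha_\e\ll\beta_\e$ means $\alpha_\e/\beta_\e\to0$.

A measure $\mu\in\Vc_M$ is \emph{$r_0$-separated}, with $0<r_0<1$, if the balls $B_{4r_0}(x_h)$ are disjoint and contained in $\Omega$. If $\mu_\e,\mu\in\Vc_M$ and $\mu_\e\fto\mu$, the atoms converge, so one $r_0$ serves for all small $\e$. For an open set $U$ we put $U^\rho:=U\sm\bigcup_h\overline B_\rho(x_h)$. We also set
\[
a_h(x):=d_h\frac{(x-x_h)^\perp}{|x-x_h|^2},\qquad a:=\sum_ha_h=j(u_\mu).
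\]
The field $a_h$ is harmonic away from $x_h$, and $\curl a_h=2\pi d_h\delta_{x_h}$. The dependence of $x_h$, $a_h$, and $U^\rho$ on the measure is not displayed.

\subsection{Discrete vorticity}
A \emph{bond} is a pair $b=(x,x+\e e_k)$ of points of $\Omega_\e$. Let $u=\exp(\iota\varphi)\colon\Omega_\e\to\Sone$ with $\varphi\in[0,2\pi)$. We let $t_u(b)\in[-\pi,\pi]$ be the difference $\varphi(x+\e e_k)-\varphi(x)$, corrected by $\pm2\pi$ if it lies outside $[-\pi,\pi]$. With $V(t):=2(1-\cos t)$ we define
\[
H_\e(u;A):=\sum_{b\subset A}V(t_u(b)),\qquad H_\e(u):=H_\e(u;\Omega),
\]
where $b\subset A$ means that both endpoints lie in $A$. Thus $H_\e=\e^{-2}E_\e$ on $\Sc_\e$-valued fields. For $|t|\le\pi$,
\begin{equation}\label{eq:V}
\max\Big\{\frac4{\pi^2}t^2,\ t^2-\frac{t^4}{12}\Big\}\le V(t)\le t^2 .
\end{equation}

A \emph{plaquette} is a closed square $P$ of the lattice, and $c_P$ is its center. For $P\subset\Omega$, the counterclockwise circulation of $t_u$ along $\partial P$ is $2\pi d_u(P)$ with $d_u(P)\in\{-1,0,1\}$. If $d_u(P)\ne0$, some bond of $P$ has $|t_u(b)|\ge\pi/2$. As in \cite{ADGP}, we set
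\[
\mu_u:=\sum_{P\subset\Omega}d_u(P)\delta_{c_P}.
\]
Under a logarithmic energy bound, the variant used in \cite{COR2} has the same flat limits \cite[Lemma~2.3]{COR2}.

For a function $\psi$, let $s_\psi(b)$ be its value at the center of the plaquette to the left of $b$, minus its value at the center of the one to the right. If $b$ has direction $e_k$, this is the integral of $(\rot\psi)_k$ over the segment between the two centers. If $\psi(c_P)=0$ for all $P\not\subset\Omega$, summation by parts gives
\begin{equation}\label{eq:parts}
2\pi\langle\mu_u,\psi\rangle=\sum_bt_u(b)\,s_\psi(b).
\end{equation}

We shall use the duality of \cite{BCL} for minimal connections, in the metric space obtained from $(\RR^2,|\cdot|_1)$ by collapsing $\Omega^c$ to a point. For $\mu\in\Vc_M$ it gives at most $M$ segments of total $|\cdot|_1$-length $\|\mu\|$ with the following properties. Each segment joins two vortices of opposite sign, or a vortex to $\partial\Omega$, and each vortex is an endpoint of exactly one segment.

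\subsection{Results for the $XY$ model}
Let $\gamma_R$ be the minimum of $H_1(c;B_R)$ among the fields $c\colon\ZZ^2\cap B_R\to\Sone$ with $c(x)=x/|x|$ whenever $\dist(x,\partial B_R)\le1$. The next statement is part of \cite[Theorems~4.1 and~4.2]{ADGP}, in the form given in \cite[Lemma~7.1 and Theorem~7.3]{COR2}.

\begin{theorem}\label{thm:ADGP}
The limit $\gamma:=\lim_{R\to\infty}(\gamma_R-2\pi\log R)$ exists in $\RR$. Moreover, for $u_\e\colon\Omega_\e\to\Sone$:
\begin{itemize}
\item[i)] If $H_\e(u_\e)\le2\pi M|\log\e|+C$, then a subsequence of $\mu_{u_\e}$ converges flat to an integer measure $\mu$ with $|\mu|(\Omega)\le M$. In case of equality, $\mu\in\Vc_M$.
\item[ii)] If $\Omega=B_1$ and $\mu_{u_\e}\fto\pm\delta_0$, then $\liminf_{\e\to0}(H_\e(u_\e)-2\pi|\log\e|)\ge\gamma$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:core}
Let $\mu_\e\in\Vc_M$ be $r_0$-separated and let $\e\ll\rho_\e\le r_0$. If $u_\e\colon\Omega_\e\to\Sone$ and $\|\mu_{u_\e}-\mu_\e\|\ll\rho_\e$, then for every $h$
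\[
H_\e(u_\e;B_{\rho_\e}(x_h))\ge2\pi\log\frac{\rho_\e}{\e}+\gamma-o(1).
\]
\end{lemma}

\begin{proof}
We may pass to a subsequence along which $d_h$ is constant and the left-hand side is at most $C\log(\rho_\e/\e)$. Then $B_{\rho_\e}(x_h)$ contains at most $C\log(\rho_\e/\e)$ plaquettes with nonzero vorticity. Let $y\in\e\ZZ^2$ be closest to $x_h$, and put $r:=\rho_\e-2\e$, $\tilde\e:=\e/r$, and $\tilde u(x):=u_\e(y+rx)$ on $B_1\cap\tilde\e\ZZ^2$. A test function for the norm \eqref{eq:norm} of $B_1$ is at most $\tilde\e$ in modulus at the centers of the plaquettes not contained in $B_1$. So, in that norm,
\[
\|\mu_{\tilde u}-d_h\delta_0\|\le r^{-1}\|\mu_{u_\e}-\mu_\e\|+C\tilde\e|\log\tilde\e|\to0 .
\]
Now apply Theorem~\ref{thm:ADGP}-ii) to $\tilde u$.
\end{proof}

\subsection{The piecewise affine density}
The function $f_\lambda$ is even and convex, $f_\lambda(t)=\lambda|t|$ for $|t|\le\lambda$, and
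\begin{equation}\label{eq:f}
\max\{t^2,\lambda|t|\}\le f_\lambda(t)\le t^2+\min\{\lambda^2/4,\lambda|t|\}.
\end{equation}
Hence $G_\lambda(\xi):=F_\lambda(\xi)-|\xi|^2$ takes values in $[0,\lambda^2/2]$. For $\lambda>0$ the convex conjugate is
\[
f_\lambda^*(s)=\max_{t\in\lambda\ZZ}(st-t^2)=\frac{s^2}{4}-\dist\Big(\frac s2,\lambda\ZZ\Big)^2 ,
\]
and $f_0^*(s)=s^2/4$. It is even, and $\frac14(s^2-\lambda^2)_+\le f_\lambda^*(s)\le\frac14s^2$. We have $F_\lambda^*(\xi)=f_\lambda^*(\xi_1)+f^*_\lambda(\xi_2)$, so $F_\lambda^*(\rot\psi)=F_\lambda^*(\nabla\psi)$. From these bounds,
\begin{equation}\label{eq:sqrt}
|t|\le2\lambda+\sqrt{2(f_\lambda(t)-\lambda|t|)},\qquad |s|\le\lambda+2\sqrt{f_\lambda^*(s)} .
\end{equation}
Finally, $f_{\theta_\e}(\e t)=\e^2f_{\lambda_\e}(t)$ and $f^*_{\theta_\e}(\e s)=\e^2f^*_{\lambda_\e}(s)$.

The next lemma links the clock model to $f_\lambda$ from both sides.

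\begin{lemma}\label{lem:scalar}
Write $\theta=\theta_\e$ and $\kappa=\kappa_\e$.
\begin{itemize}
\item[i)] For $\varphi,p\in\RR$ let $m_\sigma:=\lfloor\frac{\varphi+p}\theta+\sigma\rfloor-\lfloor\frac\varphi\theta+\sigma\rfloor$. Then $\int_0^1V(m_\sigma\theta)\dd\sigma\le\kappa f_\theta(p)$.
\item[ii)] If $t\in\theta\ZZ\cap[-\pi,\pi]$ and $|s|\le\frac13$, then $st\le V(t)/\kappa+(1+42s^2)f_\theta^*(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The integer $m_\sigma$ equals $\lfloor p/\theta\rfloor$ or $\lfloor p/\theta\rfloor+1$. Its mean is $p/\theta$, because $\int_0^1\lfloor y+\sigma\rfloor\dd\sigma=y$. Hence $\int_0^1(m_\sigma\theta)^2\dd\sigma=f_\theta(p)$. Moreover, $|\sin mx|\le|m||\sin x|$ gives $V(m\theta)\le\kappa(m\theta)^2$.

ii) We may assume $s,t\ge0$. If $t\in\{0,\theta\}$, then $V(t)/\kappa=t^2$ and the claim follows from the formula for $f^*_\theta$. Let $t\ge2\theta$. We may assume $st>V(t)$, as otherwise there is nothing to prove. By \eqref{eq:V} we get first $t\le3s\le1$, and then $s>\frac{11}{12}t\ge\frac{11}6\theta$. Therefore $f_\theta^*(s)\ge\frac14(s^2-\theta^2)\ge\frac16s^2$, and
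\[
st-V(t)/\kappa\le st-t^2+\frac{t^4}{12}\le f_\theta^*(s)+7s^4\le(1+42s^2)f_\theta^*(s).\qedhere
\]
\end{proof}

To compare sums with integrals without error, we average over translations in $Q_\e:=[-\frac\e2,\frac\e2)^2$. Let $Z\subset\e\ZZ^2$, let $I$ be a segment of length $\e$, and let $g\ge0$ be convex. The squares $x+Q_\e$, $x\in Z$, are disjoint, so Jensen's inequality and Fubini's theorem give, for bounded measurable $\phi$,
\begin{equation}\label{eq:jensen}
\int_{Q_\e}\sum_{x\in Z}g\Big(\frac1\e\int_{x+z+I}\phi\Big)\dd z\le\int_{Z+Q_\e+I}g(\phi)\dd x .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\psi$ be a Lipschitz function that vanishes on $\Omega^c+B_{2\e}$, with $s_0:=\e\|\nabla\psi\|_\infty\le\frac13$. Let $\bar\psi:=\e^{-2}\int_{Q_\e}\psi(\cdot+z)\dd z$, and let $\Bc_\psi$ be the set of bonds whose midpoint has distance at most $2\e$ from $\supp\nabla\psi$. Then every $u\colon\Omega_\e\to\Sc_\e$ satisfies
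\[
\frac1{\kappa_\e}\sum_{b\in\Bc_\psi}V(t_u(b))\ge2\pi\langle\mu_u,\bar\psi\rangle-(1+42s_0^2)\int_{\RR^2}F^*_{\lambda_\e}(\nabla\psi)\dd x .
\]
\end{lemma}

\begin{proof}
For $z\in Q_\e$, formula \eqref{eq:parts} applies to $\psi(\cdot+z)$, and only bonds in $\Bc_\psi$ contribute. Apply Lemma~\ref{lem:scalar}-ii) to each term, average in $z$, and use \eqref{eq:jensen} with $g=f^*_{\lambda_\e}$ in each of the two directions.
\end{proof}

\subsection{Moving the boundary}
Let $\delta$ be the signed distance from $\partial\Omega$, negative inside. In a Lipschitz chart, the outward vertical direction $e$ satisfies $e\cdot\nabla\delta\ge c>0$ a.e.\ near $\partial\Omega$. We glue these directions with a partition of unity and multiply by a large constant. This gives $X\in C_c^\infty(\RR^2;\RR^2)$, supported in $\partial\Omega+B_{r_0}$, such that $\pm(\delta(x\pm\tau X(x))-\delta(x))\ge4\tau$ for $x$ near $\partial\Omega$ and small $\tau>0$. Hence, for $\tau\le\tau_0(\Omega,r_0)$, the maps $\Phi_\pm:=\mathrm{id}\pm\tau X$ are diffeomorphisms of $\RR^2$ and
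\begin{equation}\label{eq:Phi}
\Phi_-(\Omega+B_{3\tau})\subset\Omega,\qquad \Phi_+(\Omega^c+B_{3\tau})\subset\Omega^c .
\end{equation}
If $\mu$ is $r_0$-separated, they equal the identity on the balls $B_{3r_0}(x_h)$.

\section{The renormalized energy}\label{sec:W}

Let $\mu\in\Vc_M$ be $r_0$-separated, let $\lambda\ge0$, and put $\ell:=1/(1+\lambda)$. In this section all constants depend only on $\Omega$, $M$, and $r_0$, unless a subscript says otherwise. We set
\[
\Jc(U):=\{a+\nabla w:\ w\in H^1(U)\},\qquad W_\lambda(j;\rho):=\int_{\Omega^\rho}F_\lambda(j)\dd x-2\pi M|\log\rho| .
\]
Let $0<\rho<r\le r_0$, and let $j\in\Jc(\Omega^\rho)$ or $j=j(u)$ with $u\in\Ac(\mu)$. On $B_r(x_h)\sm\overline B_\rho(x_h)$ the field $j-a_h$ is a gradient, hence orthogonal to $a_h$ in $L^2$. (For $j=j(u)$ we use that $H^1$ maps from a simply connected domain to $\Sone$ have $H^1$ liftings \cite{BZ}.) Therefore
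\begin{equation}\label{eq:mono}
W_\lambda(j;\rho)-W_\lambda(j;r)=\sum_h\int_{B_r(x_h)\sm B_\rho(x_h)}\big(|j-a_h|^2+G_\lambda(j)\big)\dd x\ge0 .
\end{equation}
If $j\in\Jc(\Omega)$ or $j=j(u)$, then $W_\lambda(j;\rho)$ increases, as $\rho\downarrow0$, to the finite number
\begin{equation}\label{eq:Wformula}
\Wc_\lambda[j]=W_\lambda(j;r)+\sum_h\int_{B_r(x_h)}\big(|j-a_h|^2+G_\lambda(j)\big)\dd x ,
\end{equation}
and $\Wc_\lambda(u)=\Wc_\lambda[j(u)]$. In particular, $\Wc_\lambda(vu_\mu)$ is continuous in $v\in H^1(\Omega;\Sone)$.

In the rest of this section $\Omega$ is simply connected and $M\ge1$. Then $\Ac(\mu)=\{e^{\iota w}u_\mu:w\in H^1(\Omega)\}$, so $\WW_\lambda:=\WW_\lambda(\mu)$ is the infimum of $\Wc_\lambda[j]$ over $\Jc(\Omega)$. If $j\in\Jc(\Omega^\rho)$, and $\psi\in H^1(\RR^2)$ vanishes on $\Omega^c$ and is constant on each $B_\rho(x_h)$, then
\begin{equation}\label{eq:circ}
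\int_{\Omega^\rho}j\cdot\rot\psi\dd x=2\pi\langle\mu,\psi\rangle .
\end{equation}
Indeed, $\curl a=2\pi\mu$, and $\rot\psi$ is orthogonal to the gradient of any extension of $w$ in $H^1(\RR^2)$.

\subsection{Estimates up to a constant}
Put $b_\lambda:=2\pi\lambda\|\mu\|-2\pi M\log(1+\lambda)$.

\begin{lemma}\label{lem:rough}
\begin{itemize}
\item[i)] If $\rho\le r_0\ell$ and $j\in\Jc(\Omega^\rho)$, then $\lambda\int_{\Omega^\rho}|j|_1\dd x\ge2\pi\lambda\|\mu\|-C$. In particular, $W_\lambda(j;r_0\ell)\ge b_\lambda-C$.
\item[ii)] There is $\hat\jmath\in\Jc(\Omega)$ such that $\Wc_\lambda[\hat\jmath]\le b_\lambda+C$ and, for all $\rho\le r_0\ell$,
\[
\frac12\int_{\Omega^\rho}F_\lambda(2\hat\jmath)\dd x\le2\pi\lambda\|\mu\|+C\Big(1+\log\frac\ell\rho\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $\zeta$ be optimal in \eqref{eq:norm}. Let $T\colon\RR\to\RR$ be the Lipschitz function with $T(0)=0$, $T'=0$ on $\bigcup_h[\zeta(x_h)-2\rho,\zeta(x_h)+2\rho]$, and $T'=1$ elsewhere. Then $T\circ\zeta$ is admissible in \eqref{eq:norm}, is constant on each $B_\rho(x_h)$, and differs from $\zeta$ by at most $4M\rho$. By \eqref{eq:circ}, $\int_{\Omega^\rho}|j|_1\ge2\pi\|\mu\|-C\rho$. Since $\lambda\rho\le1$, the first claim follows. The second follows from the first with $\rho=r_0\ell$ and from $F_\lambda\ge\lambda|\cdot|_1$.

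ii) If $\lambda$ is below any fixed constant, $\hat\jmath=a$ works. So let $r:=A/\lambda$, where $A\ge1$ is chosen below, and let $\lambda\ge1$ be so large that $r$ is small compared with $r_0$ and with the Lipschitz charts of $\Omega$.

Take a minimal connection of $\mu$. By the exterior cone property, we can move each endpoint that lies on $\partial\Omega$, by at most $Cr$, to a point at distance greater than $r$ from $\Omega$. Orient the resulting segments so that they leave the positive vortices and enter the negative ones. Let $S$ be the vector measure carried by them with density $2\pi e^\perp$, where $e$ is the unit tangent. Then $\curl S=2\pi\mu$ in $\Omega+B_r$, and
\[
\int_{\RR^2}|S*\eta_r|_1\dd x\le2\pi\|\mu\|+Cr,\qquad |S*\eta_r|\le\frac{C_0M}r
\]
with a universal $C_0$. Choose $A:=1+2C_0M$, so that $|S*\eta_r|\le\lambda/2$, and set
\[
\hat\jmath:=S*\eta_r+\sum_h(a_h-a_h*\eta_r).
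\]
The field $\hat\jmath-a$ is smooth on $\RR^2$ and curl-free in $\Omega$, so $\hat\jmath\in\Jc(\Omega)$. By the mean value property, $a_h-a_h*\eta_r$ vanishes outside $B_r(x_h)$. Hence, in $\Omega^r$,
\[
F_\lambda(\hat\jmath)=\tfrac12F_\lambda(2\hat\jmath)=\lambda|S*\eta_r|_1 ,
\]
and the integral of this function is at most $2\pi\lambda\|\mu\|+C$. In $B_r(x_h)$ we have $|\hat\jmath-a_h|\le C\lambda$. Since $\ell\le r\le2A\ell$, the first bound follows from \eqref{eq:Wformula}. The second follows from $\frac12F_\lambda(2\xi)\le2|\xi|^2+\lambda^2/4$ on $B_r(x_h)\sm B_\rho(x_h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Part ii) states that $|\WW_\lambda-b_\lambda|\le C$. It follows from Lemma~\ref{lem:rough} and \eqref{eq:mono}.

For i), observe from \eqref{eq:Wformula} that $\Wc_0[a+\nabla w]-\int_\Omega|\nabla w|^2$ is a continuous affine function of $\nabla w\in L^2$. Hence $\Wc_0$ has a unique minimizer $j^0=j(u^0)$ in $\Jc(\Omega)$, and
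\[
\Wc_\lambda[j^0+\nabla w]=\WW_0+\int_\Omega\big(|\nabla w|^2+G_\lambda(j^0+\nabla w)\big)\dd x .
\]
The choice $w=0$ gives the upper bound. For fixed $t$, the function $p\mapsto p^2+f_\lambda(t+p)-(t+p)^2$ is piecewise affine and coercive. So it is minimal at a node $t+p\in\lambda\ZZ$, where it equals $p^2\ge\dist(t,\lambda\ZZ)^2$. This gives the lower bound. Finally, $j^0$ is curl-free and divergence-free, hence continuous, in the connected set $\Omega\sm\supp\mu$. It is not constant, because $j^0-a\in L^2(\Omega)$. So it cannot take values in $\lambda\ZZ^2$ almost everywhere.
\end{proof}

\subsection{Almost optimal competitors}
Lemma~\ref{lem:rough} leaves only a bounded amount of energy undetermined, whatever the value of $\lambda$. We use this to show that small multiples of $\ell$ are admissible core radii.

\begin{lemma}\label{lem:glue}
Let $n\ge1$, let $\rho_n:=4^{-n}r_0\ell$, and let $j$ minimize $\int_{\Omega^{\rho_n}}F_\lambda$ in $\Jc(\Omega^{\rho_n})$. There is $j'\in\Jc(\Omega)$ with $j'=a_h$ in $B_{\rho_n}(x_h)$ for all $h$ and
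\[
W_\lambda(j;\rho_n)\le\WW_\lambda\le\Wc_\lambda[j']\le W_\lambda(j;\rho_n)+\frac Cn .
\]
\end{lemma}

\begin{proof}
The minimizer exists by convexity and coercivity. The first inequality follows from minimality and \eqref{eq:mono}. Together with Lemma~\ref{lem:rough}, it gives $W_\lambda(j;\rho_n)-W_\lambda(j;r_0\ell)\le C$. By \eqref{eq:mono}, one of the radii $r=2^i\rho_n$, $0\le i<n$, satisfies
\[
\sum_h\int_{B_{2r}(x_h)\sm B_r(x_h)}|j-a_h|^2\dd x\le\frac Cn .
\]
On the $h$-th annulus write $j-a_h=\nabla w_h$, where $w_h$ has mean zero. Let $\chi_h$ vanish on $B_r(x_h)$, equal $1$ outside $B_{3r/2}(x_h)$, and satisfy $|\nabla\chi_h|\le C/r$. Define $j':=a_h+\nabla(\chi_hw_h)$ in $B_{2r}(x_h)$ and $j':=j$ in $\Omega^{2r}$. Then $j'\in\Jc(\Omega)$. By \eqref{eq:Wformula} and Poincar\'e's inequality,
\[
\Wc_\lambda[j']\le W_\lambda(j;2r)+\frac Cn+C\lambda^2r^2 .
\]
We conclude by \eqref{eq:mono}, since $\lambda r\le2^{-n}$.
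\end{proof}

\begin{proposition}\label{prop:pair}
There are $n_0$ and constants $K_n$, $n\ge n_0$, independent of $\lambda$, such that the following holds with $\tau:=4^{-n}r_0\ell/n$ and $\rho:=(n-1)\tau$.
\begin{itemize}
\item[i)] There is a smooth map $v\colon(\Omega+B_\tau)\sm\supp\mu\to\Sone$ with $j(v)=a_h$ in $B_\rho(x_h)$, $|j(v)|\le K_n/\ell$ in $(\Omega+B_\tau)^\rho$, and
\[
\int_{(\Omega+B_\tau)^\rho}F_\lambda(j(v))\dd x\le\WW_\lambda+2\pi M|\log\rho|+\frac Cn .
\]
\item[ii)] There is $\psi\in C^\infty(\RR^2)$, vanishing on $\Omega^c+B_\tau$ and constant on each $B_\rho(x_h)$, with $|\nabla\psi|\le K_n/\ell$, $\int F_\lambda^*(\nabla\psi)\le K_n$, and
\[
2\pi\langle\mu,\psi\rangle-\int_{\RR^2}F_\lambda^*(\nabla\psi)\dd x\ge\WW_\lambda+2\pi M|\log\rho|-\frac Cn .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho_n=n\tau$, $j$, and $j'$ be as in Lemma~\ref{lem:glue}, and put $\rho':=(n-2)\tau$. We take $n_0\ge4$ so large that $\tau\le\tau_0$ and $\beta\tau\le1$, where $\beta:=1+2\|\mathrm{D}X\|_\infty$. The logarithms of $\rho'$, $\rho$, and $\rho_n$ differ by at most $C/n$. By Theorem~\ref{thm:lambda}-ii), which also holds for $\lambda=0$,
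\begin{equation}\label{eq:size}
\big|\WW_\lambda+2\pi M|\log\rho|-2\pi\lambda\|\mu\|\big|\le Cn,\qquad \tau(\lambda+n)\le\frac Cn .
\end{equation}

\step{1}{Enlarging the domain} Let $U:=\Omega+B_{3\tau}$ and $j'':=(\mathrm D\Phi_-)^T(j'\circ\Phi_-)$. By \eqref{eq:Phi}, $j''$ is defined on $U$. The field $(\mathrm D\Phi_-)^T(a\circ\Phi_-)-a$ is smooth and curl-free on $\RR^2$, so $j''=a+\nabla w$ with $w\in H^1(U)$. Moreover, $j''=a_h$ in $B_{\rho_n}(x_h)$. By \eqref{eq:f}, $F_\lambda(\xi)$ is comparable to $|\xi|^2+\lambda|\xi|$, uniformly in $\lambda$. Hence, for matrices $B$ with $|B|\le\beta$,
\[
F_\lambda(\xi+\tau B\xi)\le(1-\tau)F_\lambda(\xi)+\tau F_\lambda(\xi+B\xi)\le(1+C\tau)F_\lambda(\xi).
\]
A change of variables, Lemma~\ref{lem:glue}, and \eqref{eq:size} give
\begin{equation}\label{eq:pull}
\int_{U^{\rho'}}F_\lambda(j'')\dd x\le(1+C\tau)\int_{\Omega^{\rho'}}F_\lambda(j')\dd x\le\WW_\lambda+2\pi M|\log\rho|+\frac Cn .
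\end{equation}
Subtracting the bound of Lemma~\ref{lem:rough}-i) and using \eqref{eq:size}, we find
\begin{equation}\label{eq:excess}
\int_{U^{\rho'}}\big(F_\lambda(j'')-\lambda|j''|_1\big)\dd x\le Cn .
\end{equation}

\step{2}{Proof of i)} Set $v:=\exp(\iota\,w*\eta_\tau)\,u_\mu$. In $B_{\rho_n}(x_h)$ the field $\nabla w=a_h-a$ is harmonic, so $j(v)=a_h$ in $B_\rho(x_h)$. In $(\Omega+B_\tau)^\rho$ we have $a=a*\eta_\tau$, so $j(v)=j''*\eta_\tau$, and this convolution only involves values in $U^{\rho'}$. The energy bound follows from Jensen's inequality and \eqref{eq:pull}. By \eqref{eq:sqrt}, \eqref{eq:excess}, and the Cauchy--Schwarz inequality, $|j(v)|\le C\lambda+C\sqrt n/\tau\le K_n/\ell$ there.

\step{3}{The dual problem} The functional $\int_{\Omega^{\rho_n}}F_\lambda$ is convex and continuous on $L^2$. At the constrained minimizer $j$ it therefore has a subgradient $\xi$ that is orthogonal to all gradients, and $\int F_\lambda(j)=\int(\xi\cdot j-F_\lambda^*(\xi))$; see \cite[Chapters~I and~IX]{ET}. Extended by zero, $\xi$ is divergence-free in $\RR^2$. Thus $\xi=\rot\psi_0$, where $\psi_0\in H^1_{\rm loc}(\RR^2)$ is constant on each $B_{\rho_n}(x_h)$ and on the connected set $\RR^2\sm\overline\Omega$. We normalize the latter constant to zero. Put $D:=\int F_\lambda^*(\nabla\psi_0)$. By \eqref{eq:circ} and Lemma~\ref{lem:glue},
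\begin{equation}\label{eq:dualvalue}
2\pi\langle\mu,\psi_0\rangle-D=\int_{\Omega^{\rho_n}}F_\lambda(j)\dd x=\WW_\lambda+2\pi M|\log\rho|+O(1/n).
\end{equation}
On the other hand, \eqref{eq:circ}, Young's inequality, and Lemma~\ref{lem:rough}-ii) yield
\[
2\pi\langle\mu,\psi_0\rangle=\frac12\int_{\Omega^{\rho_n}}2\hat\jmath\cdot\rot\psi_0\dd x\le2\pi\lambda\|\mu\|+Cn+\frac D2 .
\]
Comparing with \eqref{eq:dualvalue} and \eqref{eq:size}, we obtain
\begin{equation}\label{eq:D}
D\le Cn,\qquad 0\le\langle\mu,\psi_0\rangle\le C(\lambda+n).
\end{equation}

\step{4}{Proof of ii)} Set $\psi_1:=(1-\beta\tau)\,\psi_0\circ\Phi_+$. It vanishes on $\Omega^c+B_{3\tau}$ by \eqref{eq:Phi}. With $p:=\nabla\psi_0\circ\Phi_+$ we can write
\[
\nabla\psi_1=(1-\beta\tau)p+\beta\tau p',\qquad p':=\frac{1-\beta\tau}{\beta}(\mathrm DX)^Tp .
\]
Here $|p'|\le|p|/2\le\max\{|p_1|,|p_2|\}$, so $F_\lambda^*(p')\le2F_\lambda^*(p)$. By convexity, $F_\lambda^*(\nabla\psi_1)\le(1+\beta\tau)F_\lambda^*(p)$. Now let $\psi:=\psi_1*\eta_\tau$. It vanishes on $\Omega^c+B_\tau$ and is constant on each $B_\rho(x_h)$. Moreover,
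\[
\langle\mu,\psi\rangle=(1-\beta\tau)\langle\mu,\psi_0\rangle,\qquad \int F_\lambda^*(\nabla\psi)\le\int F_\lambda^*(\nabla\psi_1)\le(1+C\tau)D .
\]
By \eqref{eq:D} and \eqref{eq:size}, replacing $\psi_0$ with $\psi$ lowers the left-hand side of \eqref{eq:dualvalue} by at most $C/n$. Finally, \eqref{eq:sqrt} and \eqref{eq:D} give $|\nabla\psi|\le C\lambda+C\sqrt n/\tau\le K_n/\ell$.
\end{proof}

\section{A compactness result}

In this section $\theta_\e\to0$ is arbitrary and $\Omega$ need not be simply connected. We set
\[
\Fc_\e(u):=\frac{H_\e(u)}{\kappa_\e}-2\pi\lambda_\e\|\mu_u\|,\qquad q:=\frac{\ell_\e}\e=\frac1{\e+\theta_\e}\to\infty .
\]

\begin{proposition}\label{prop:compact}
For small $\e$, $\Fc_\e\ge0$ on $\Sc_\e$-valued fields. Let $M\ge0$ be an integer, and let $u_\e\colon\Omega_\e\to\Sc_\e$ satisfy
\[
\limsup_{\e\to0}\frac{\Fc_\e(u_\e)}{\log q}<2\pi(M+1).
\]
Then there are integer measures $\mu_\e$ with $|\mu_\e|(\Omega)\le M$ and $\|\mu_{u_\e}-\mu_\e\|\ll\ell_\e$.
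\end{proposition}

\begin{proof}
We drop the index $\e$ from $u_\e$, $\theta_\e$, $\kappa_\e$, and $\lambda_\e$.

\step{1}{The energy in excess of the domain walls} For a bond $b$ with $t_u(b)=m\theta$ put
\[
y_b:=V(m\theta)/\kappa-|m|\theta^2,\qquad Y:=\sum_by_b .
\]
We have $y_b\ge0$. Indeed, $y_b=0$ for $|m|\le1$. For $|m|=2$ use $V(2\theta)=4\cos^2(\theta/2)V(\theta)\ge2V(\theta)$, and for $|m|\ge3$ use \eqref{eq:V}. Moreover, $y_b\ge1$ if $|t_u(b)|\ge\pi/2$. Hence the number $n:=|\mu_u|(\Omega)$ of vortices satisfies $n\le CY$.

Let $\zeta$ be admissible in \eqref{eq:norm}. The function $\sign(\zeta)(|\zeta|-\e)_+$ is admissible too, and it vanishes at $c_P$ for all $P\not\subset\Omega$. By \eqref{eq:parts}, $2\pi\|\mu_u\|\le\e\sum_b|t_u(b)|+2\pi\e n$. Multiplying by $\lambda$, we obtain
\[
(1-C\theta)Y\le\Fc_\e(u).
\]
This proves $\Fc_\e\ge0$. It also gives $A<M+1$ such that $Y\le2\pi A\log q$ for small $\e$. In particular, $n\le C\log q$. Fix $\beta\in(0,\frac12)$ with $A<(1-\beta)(1-2\beta)(M+1)$.

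\step{2}{Ball construction} We use the growth procedure of \cite{Jer,San}, see \cite[Chapter~4]{SS}. Start from the closed balls of radius $\e q^\beta$ centered at the $n$ vortices. Whenever two balls meet, replace them by a ball that contains both and whose radius is the sum of their radii. As long as the balls are disjoint, dilate them about their centers by a common factor. Stop when the accumulated factor is $q^{1-2\beta}$.

The final balls are disjoint and have total radius $n\e q^{1-\beta}$. Between mergings, the balls sweep finitely many disjoint annuli $A_i=B_{R_i}(c_i)\sm\overline B_{r_i}(c_i)$, which contain no vortices and satisfy $r_i\ge\e q^\beta$. Let $D_i:=\mu_u(\overline B_{r_i}(c_i))$. At each time, the degrees of the balls inside a final ball $B$ add up to $\mu_u(B)$. Therefore
\begin{equation}\label{eq:balls}
\sum_{A_i\subset B}|D_i|\log\frac{R_i}{r_i}\ge|\mu_u(B)|(1-2\beta)\log q .
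\end{equation}
Call a final ball \emph{interior} if its distance from $\Omega^c$ exceeds $2\e$. Let $\mu_\e$ be the sum, over the interior balls $B$, of Dirac masses of weight $\mu_u(B)$ at their centers. The vortices in the other balls are within $2n\e q^{1-\beta}+2\e$ of $\Omega^c$. Hence
\[
\|\mu_u-\mu_\e\|\le Cn^2\e q^{1-\beta}\le C\ell_\e\,q^{-\beta}(\log q)^2\ll\ell_\e .
\]

\step{3}{The mass of $\mu_\e$} Summing over the annuli contained in interior balls, define
\[
\psi(x):=2\sum_i\sign(D_i)\log^+\frac{R_i}{\max\{r_i,|x-c_i|\}},\qquad L:=\sum_i|D_i|\log\frac{R_i}{r_i}.
\]
Then $\e|\nabla\psi|\le2q^{-\beta}$ and $\langle\mu_u,\psi\rangle=2L$. Also $|\langle\mu_u,\bar\psi-\psi\rangle|\le2nq^{-\beta}\to0$ and $\int F_\lambda^*(\nabla\psi)\le\frac14\int|\nabla\psi|^2\le2\pi L$. By Lemma~\ref{lem:dual},
\[
\frac1\kappa\sum_{b\in\Bc_\psi}V(t_u(b))\ge(2\pi-o(1))L-o(1).
\]
By \eqref{eq:V} and Young's inequality, $y_b\ge(1-\beta)V(t_u(b))/\kappa-C\theta^2/\beta$. Since $\theta q\le1$, we have $\theta^2\#\Bc_\psi\le C\theta^2n^2q^{2-2\beta}\to0$. Using \eqref{eq:balls}, we conclude that
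\[
2\pi A\log q\ge Y\ge(1-\beta)(1-2\beta)(2\pi-o(1))\,|\mu_\e|(\Omega)\log q-o(1).
\]
So the integer $|\mu_\e|(\Omega)$ is less than $M+1$ for small $\e$.
\end{proof}

\section{Proofs for arbitrary rates}

All our recovery sequences come from the next lemma, which holds for any Lipschitz $\Omega$ and any $\theta_\e\to0$.

\begin{lemma}\label{lem:recovery}
Let $\mu_\e\in\Vc_M$ be $r_0$-separated, let $\tau_\e,\rho_\e,r_\e\gg\e$ with $\rho_\e\le r_0$, and put $U_\e:=(\Omega+B_{\tau_\e})^{\rho_\e}$. Let $v_\e\colon(\Omega+B_{\tau_\e})\sm\supp\mu_\e\to\Sone$ be smooth, with $j(v_\e)=a_h$ in $B_{\rho_\e}(x_h)$ and $\e\sup_{U_\e}|j(v_\e)|\to0$. Then there are $u_\e\colon\Omega_\e\to\Sc_\e$ such that $\|\mu_{u_\e}-\mu_\e\|\le r_\e$ for small $\e$, $u_\e-v_\e\to0$ in $L^1(\Omega;\RR^2)$, and
\[
\frac{H_\e(u_\e)}{\kappa_\e}\le\int_{U_\e}F_{\lambda_\e}(j(v_\e))\dd x+2\pi M\log\frac{\rho_\e}\e+M\gamma+2M\lambda_\e^2\rho_\e^2+o(1).
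\]
\end{lemma}

\begin{proof}
We drop the index $\e$ from $v_\e$, $\theta_\e$, $\kappa_\e$, $\lambda_\e$, $\rho_\e$, and $\tau_\e$. In $B_\rho(x_h)$ we have $v=\alpha_h\big(\frac{x-x_h}{|x-x_h|}\big)^{d_h}$ with $|\alpha_h|=1$. Fix a large integer $R$ and a minimizer $c_R$ for $\gamma_R$.

\step{1}{Construction} Let $y_h\in\e\ZZ^2$ be closest to $x_h$, and let $D_h:=B_{R\e}(y_h)$. For $z\in Q_\e$ and $x\in\Omega_\e$ set
\[
v_z(x):=\begin{cases}\alpha_h\,c_R\big(\frac{x-y_h}\e\big)^{d_h}&\text{if }x\in D_h,\\ v(x+z)&\text{if }x\notin\bigcup_hD_h.\end{cases}
\]
For $\sigma\in[0,1)$ define $\mathfrak P_\sigma(e^{\iota\varphi}):=\exp(\iota\theta\lfloor\varphi/\theta+\sigma\rfloor)$. This map is well defined because $2\pi/\theta$ is an integer, and it moves each point of $\Sone$ by an angle of at most $\theta$. Let $u_{z,\sigma}:=\mathfrak P_\sigma\circ v_z$. We call a bond inner, crossing, or outer if it has two, one, or no endpoints in $\bigcup_hD_h$.

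\step{2}{Energy} For every $(z,\sigma)$, the inner bonds contribute at most $M\gamma_R+CR^2\theta$ to $H_\e(u_{z,\sigma})$. There are at most $CR$ crossing bonds. By the boundary condition on $c_R$, the two spins on such a bond differ by at most $C/R+2\theta$. So these bonds contribute at most $C/R+CR\theta^2$.

If $b$ is an outer bond with direction $e_k$, the segment $b+z$ lies in $(\Omega+B_\tau)^{(R-2)\e}$. Along it, the phase of $v$ increases by $p=\int_{b+z}j_k(v)$. The spin $u_{z,\sigma}$ therefore turns along $b$ by the angle $m_\sigma\theta$ of Lemma~\ref{lem:scalar}-i). By that lemma and \eqref{eq:jensen}, the mean over $(z,\sigma)$ of $\frac1\kappa\sum_{b\text{ outer}}V(t_{u_{z,\sigma}}(b))$ is at most
\[
\int_{(\Omega+B_\tau)^{(R-2)\e}}F_\lambda(j(v))\dd x\le\int_{U_\e}F_\lambda(j(v))\dd x+2\pi M\log\frac\rho{(R-2)\e}+2M\lambda^2\rho^2 .
\]
Choose $(z,\sigma)$ for which the sum does not exceed its mean, and let $u:=u_{z,\sigma}$. Then $u$ satisfies the claimed energy bound up to the additional term $M(\gamma_R-2\pi\log(R-2)-\gamma)+C/R$. This term vanishes as $R\to\infty$, by Theorem~\ref{thm:ADGP}.

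\step{3}{Vorticity and conclusion} On outer bonds, $|m_\sigma\theta|\le|p|+\theta\le\frac1{R-2}+o(1)$, so $t_u(b)=m_\sigma\theta$. For $R$ large and $\e$ small, we thus have $|t_u(b)|<\pi/2$ on all outer and crossing bonds. Consequently $\mu_u$ is supported in $\bigcup_hB_{(R+1)\e}(y_h)$, and its total variation is at most $CR^2$.

Consider the boundary of the lattice square with center $y_h$ and side $4R\e$. Along it the angles $m_\sigma\theta$ telescope, and the phase of $v(\cdot+z)$ increases by $2\pi d_h\in\theta\ZZ$. Hence their sum is $2\pi d_h$, and $\mu_u$ gives mass $d_h$ to this square. It follows that $\|\mu_u-\mu_\e\|\le CR^3\e\le r_\e$ for small $\e$.

Finally, $|u-v|\le C/R+o(1)$ outside a set of vanishing measure. A diagonal argument as $R\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
i) Assumption \eqref{eq:level} reads $\Fc_\e(u_\e)\le2\pi M\log q+C$, so Proposition~\ref{prop:compact} provides the measures $\mu_\e$. Along a subsequence their weights are constant and their atoms converge in $\overline\Omega$. This gives the flat limit $\mu$, with $|\mu|(\Omega)\le M$. If $\mu\in\Vc_M$, each of its $M$ atoms attracts at least one atom of $\mu_\e$. As $|\mu_\e|(\Omega)\le M$, this forces $\mu_\e\in\Vc_M$.

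For ii) and iii), choose $r_0$ such that $\mu_\e$ is $r_0$-separated for small $\e$, and fix $n\ge n_0$. Let $\tau_\e$, $\rho_\e$, $v_\e$, and $\psi_\e$ be given by Proposition~\ref{prop:pair} for $\mu_\e$ and $\lambda_\e$. The radii $\tau_\e$ and $\rho_\e$ are fixed multiples of $\ell_\e\gg\e$.

ii) We apply Lemma~\ref{lem:dual} to $\psi_\e$, for which $s_0\le K_n\e/\ell_\e\to0$ and $\int F^*_{\lambda_\e}(\nabla\psi_\e)\le K_n$. Since $\psi_\e$ is constant near the atoms of $\mu_\e$,
\[
|\langle\mu_{u_\e},\bar\psi_\e\rangle-\langle\mu_\e,\psi_\e\rangle|=|\langle\mu_{u_\e}-\mu_\e,\bar\psi_\e\rangle|\le\frac{K_n}{\ell_\e}\|\mu_{u_\e}-\mu_\e\|\to0 .
\]
Therefore
\[
\frac1{\kappa_\e}\sum_{b\in\Bc_{\psi_\e}}V(t_{u_\e}(b))\ge\WW_{\lambda_\e}(\mu_\e)+2\pi M|\log\rho_\e|-\frac Cn-o(1).
\]
No bond in a ball $B_{\rho_\e-2\e}(x_h)$ belongs to $\Bc_{\psi_\e}$. By Lemma~\ref{lem:core} and $\kappa_\e\le1$, these balls contribute at least $2\pi M\log(\rho_\e/\e)+M\gamma-o(1)$ to $H_\e(u_\e)/\kappa_\e$. We add the two bounds, let $\e\to0$, and then let $n\to\infty$.

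iii) Lemma~\ref{lem:recovery} applies to $v_\e$, because $\e K_n/\ell_\e\to0$. Since $\lambda_\e\rho_\e\le4^{-n}$, it gives $u_\e$ with $\|\mu_{u_\e}-\mu_\e\|\le r_\e$ and
\[
\frac{H_\e(u_\e)}{\kappa_\e}\le2\pi M|\log\e|+\WW_{\lambda_\e}(\mu_\e)+M\gamma+\frac Cn+o(1).
\]
We conclude by a diagonal argument as $n\to\infty$.
\end{proof}

\section{Proofs in the regime \texorpdfstring{$\theta_\e\lesssim\e$}{of bounded ratio}}

Here $\Omega$ is again any bounded Lipschitz open set. Given $u_\e$, define a field $j^\e$ by $j^\e_k:=t_{u_\e}(x,x+\e e_k)/\e$ on $x+[0,\e)^2$, and by $j_k^\e:=0$ where there is no such bond. We begin with a fact about the $XY$ model. Compactness results of this kind are known, see for instance \cite{BCDP}; we prove the version that we need.

\begin{lemma}\label{lem:spin}
Let $u_\e\colon\Omega_\e\to\Sone$ satisfy $\mu_{u_\e}\fto\mu\in\Vc_M$ and $H_\e(u_\e)\le2\pi M|\log\e|+C$. Along a subsequence, $u_\e\to u$ in $L^1(\Omega;\RR^2)$ with $u\in\Ac(\mu)$, and $j^\e\rightharpoonup j(u)$ weakly in $L^2_{\rm loc}(\Omega\sm\supp\mu;\RR^2)$.
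\end{lemma}

\begin{proof}
Let $\mu$ be $r_0$-separated. By Lemma~\ref{lem:core}, for every $\rho\le r_0$,
\[
\limsup_{\e\to0}\Big(H_\e(u_\e)-\sum_hH_\e(u_\e;B_\rho(x_h))\Big)\le2\pi M|\log\rho|+C ,
\]
with $C$ independent of $\rho$. So the difference quotients $\mathrm D_k^\e u_\e:=(u_\e(\cdot+\e e_k)-u_\e)/\e$ are bounded in $L^2_{\rm loc}(\Omega\sm\supp\mu)$. By \eqref{eq:V}, so is $j^\e$. Along a subsequence, $u_\e\to u$ in $L^2(\Omega)$ with $|u|=1$, $\mathrm D^\e u_\e\rightharpoonup\nabla u$ in $L^2_{\rm loc}(\Omega\sm\supp\mu)$, and
\begin{equation}\label{eq:limitbound}
\int_{\Omega^\rho}|j(u)|^2\dd x=\int_{\Omega^\rho}|\nabla u|^2\dd x\le2\pi M|\log\rho|+C .
\end{equation}
We have $\sin(\e j^\e_k)=\e\,(u_\e^1\mathrm D_k^\e u_\e^2-u_\e^2\mathrm D_k^\e u_\e^1)$, and $|t-\sin t|\le t^2$ on $[-\pi,\pi]$. Hence $j^\e\rightharpoonup j(u)$.

Passing to the limit in \eqref{eq:parts}, we find $\int j(u)\cdot\rot\psi=2\pi\langle\mu,\psi\rangle$ for all $\psi\in C_c^\infty(\Omega)$ that are constant near each $x_h$. By approximation we may take $\psi=d_h\log^+(r_0/\max\{\rho,|x-x_h|\})$. This gives $\int j(u)\cdot a_h=2\pi\log(r_0/\rho)$ over $B_{r_0}(x_h)\sm B_\rho(x_h)$. Together with \eqref{eq:limitbound}, it shows that
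\[
\sum_h\int_{B_{r_0}(x_h)\sm B_\rho(x_h)}|j(u)-a_h|^2\dd x\le C
\]
for all $\rho$. So $v:=u\,\overline{u_\mu}$ satisfies $|\nabla v|=|j(u)-a|\in L^2(\Omega)$. Since points are removable for $H^1$, we get $v\in H^1(\Omega;\Sone)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Part i) follows from Theorem~\ref{thm:ADGP}-i) and Lemma~\ref{lem:spin}.

ii) We may assume that the $\liminf$ is a limit and is not $+\infty$, so that Lemma~\ref{lem:spin} applies. Fix $\rho\le r_0$ and $\xi\in C_c^\infty(\Omega^\rho;\RR^2)$. For each bond $b=(x,x+\e e_k)$ with $\xi_k(x)\ne0$, apply Lemma~\ref{lem:scalar}-ii) with $s=\e\xi_k(x)$. Since $\kappa_\e\to1$ and $f^*_{\lambda_\e}\to f_\lambda^*$ locally uniformly, summing over these bonds gives
\[
\liminf_{\e\to0}\Big(H_\e(u_\e)-\sum_hH_\e(u_\e;B_\rho(x_h))\Big)\ge\int_{\Omega^\rho}\big(\xi\cdot j(u)-F_\lambda^*(\xi)\big)\dd x .
\]
The right-hand side is continuous in $\xi\in L^2$, so its supremum over $\xi$ is $\int_{\Omega^\rho}F_\lambda(j(u))$. Adding the bound of Lemma~\ref{lem:core}, we obtain
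\[
\liminf_{\e\to0}\big(H_\e(u_\e)-2\pi M|\log\e|\big)\ge W_\lambda(j(u);\rho)+M\gamma .
\]
It remains to let $\rho\to0$.

iii) Write $u=vu_\mu$. By the continuity of $\Wc_\lambda$ and a diagonal argument, it suffices to treat a class of maps $v$ that is dense in $H^1(\Omega;\Sone)$. The maps $v\circ\Phi_-$ are defined near $\overline\Omega$ and converge to $v$ in $H^1(\Omega)$ as $\tau\to0$. In two dimensions they can be approximated by smooth $\Sone$-valued maps \cite{SU}. So we may assume that $v$ is smooth near $\overline\Omega$.

Near $x_h$ we then have $u=e^{\iota w_h}\big(\frac{x-x_h}{|x-x_h|}\big)^{d_h}$ with $w_h$ smooth. With a cut-off function we make $w_h$ constant in $B_r(x_h)$, changing $v$ by $O(r)$ in $H^1$. So we may also assume that $j(u)=a_h$ near each $x_h$.

Now apply Lemma~\ref{lem:recovery} with $v_\e=u$, $r_\e=\sqrt\e$, and small fixed $\rho$ and $\tau$. As $\kappa_\e\le1$, we get $\mu_{u_\e}\fto\mu$, $u_\e\to u$ in $L^1$, and
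\[
\limsup_{\e\to0}\big(H_\e(u_\e)-2\pi M|\log\e|\big)\le\int_{(\Omega+B_\tau)^\rho}F_\lambda(j(u))\dd x-2\pi M|\log\rho|+M\gamma+2M\lambda^2\rho^2 .
\]
The right-hand side tends to $\Wc_\lambda(u)+M\gamma$ as $\tau,\rho\to0$. A last diagonal argument concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
i) If $\theta_\e\ll\e$, the sequence exists by Theorem~\ref{thm:critical} with $\lambda=0$, or by \cite{COR2}. Conversely, suppose that it exists and that $\lambda_\e\to\lambda\in(0,+\infty]$ along a subsequence. If $\lambda$ is finite, Theorem~\ref{thm:critical} gives $\WW(\mu)\ge\WW_\lambda(\mu)$, contradicting Theorem~\ref{thm:lambda}-i). If $\lambda=+\infty$, apply Lemma~\ref{lem:spin}. The components of $j^\e$ lie in $\lambda_\e\ZZ$, so $\lambda_\e|j^\e|_1\le|j^\e|^2$, and hence $j(u)=0$. This is impossible for $u\in\Ac(\mu)$, because $a\notin L^2(\Omega)$.

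ii) By Theorem~\ref{thm:all} with $\mu_\e=\mu$ and by Theorem~\ref{thm:lambda}-ii), the minimum equals
\[
\kappa_\e\big(2\pi\lambda_\e\|\mu\|+2\pi M\log q\big)+O(1).
\]
Now use $2\pi\kappa_\e\lambda_\e=4N_\e\e^{-1}\sin^2(\pi/N_\e)$, $\log q=\log N_\e+O(1)$, and $(1-\kappa_\e)\log N_\e\to0$.

iii) Suppose that $\mu_{u_\e}\fto\nu$ and $\Fc_\e(u_\e)/\log q\to2\pi A<\infty$ along a subsequence. Proposition~\ref{prop:compact} with $M=\lfloor A\rfloor$ gives $|\nu|(\Omega)\le A$, which is the $\Gamma$-liminf inequality. If $\nu\in\Vc_M$ with $M\ge1$, Theorem~\ref{thm:all}-iii) with $r_\e=\sqrt{\e\ell_\e}$ and Theorem~\ref{thm:lambda}-ii) give $u_\e$ with $\mu_{u_\e}\fto\nu$ and $\Fc_\e(u_\e)\le2\pi M\log q+C$. For $\nu=0$ we take constant fields. Every other integer measure $\nu$ is a flat limit of elements of $\Vc_M$ with $M=|\nu|(\Omega)$, and a diagonal argument applies.
\end{proof}

\end{document}
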